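\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}
\algrenewcommand\algorithmicrequire{\textbf{Input:}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Optimal Strategyproof Mechanisms for Packing Programs with Large Capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study packing programs whose variables are items owned by agents who can hide them from a mechanism that uses no money. Every agent has an arbitrary private packing constraint, and the agents share any number of linear constraints. We determine the best possible approximation guarantees when the capacities exceed the demand of a single agent by a logarithmic factor. Up to an arbitrarily small error, the optimal guarantee is $8/9$ for mechanisms that are strategyproof in expectation and $1-1/e$ for universally strategyproof mechanisms. It is also $1-1/e$ for deterministic mechanisms, where the logarithmic factor additionally accounts for the numbers of agents and of their possible reports. The matching upper bounds hold already for one knapsack and unit-demand agents. For independent priors, no assumption on the capacities is needed: every algorithm for every independence system can be made Bayesian strategyproof while keeping $8/9$ of its expected value, and this constant is again optimal.
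\end{abstract}

\maketitle

\section{Introduction}

A funding agency, a computing center, or a hospital selects among requests that compete for several scarce resources. The requests come from agents, who often have constraints of their own: a researcher can lead only one of several proposed projects, and a job runs on only one of its compatible machines. The designer can check the value and the size of a submitted request, but cannot know which requests were held back.

Holding back can pay even for an agent who is negligible in the market. Suppose that $2C$ researchers compete for $C$ laboratory slots. Each has an experiment of value $2$ that needs a slot. Half of them could instead carry out a desk study of value $1$ that needs none. The optimal solution gives the slots to the researchers without a desk study. Every other researcher thus has a reason to hide the desk study, however large $C$ is.

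A mechanism is \emph{strategyproof} if hiding items never increases the value of an agent's selected items, and \emph{$\alpha$-approximate} if it always selects an $\alpha$-fraction of the optimal value. Such mechanisms were studied by Dughmi and Ghosh~\cite{DG} for assignment problems and by Chen, Gravin, and Lu~\cite{CGL11} for general packing problems. For one knapsack, Cembrano, Klimm, and Knaack~\cite{CKK} obtained the guarantees $1/3$ deterministically and $1/2$ with randomization, while Feigenbaum and Johnson~\cite{FJ} had proved upper bounds of about $0.618$ and $0.917$. Cembrano et al.\ close by asking which linear programs admit nontrivial guarantees when agents can hide variables. Since then, a constant guarantee in expectation has been found for $2$-exchange systems~\cite{CKKM}. Each of these positive results is tailored to its constraint, and the randomized ones are far from the known upper bounds.

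\subsection{Our Contribution and Techniques}

We answer this question, with the exact constants, for all packing programs with large capacities; see Table~\ref{tab}. No structure is imposed on the constraint matrix or on the agents' private constraints. The class includes the large-capacity cases of multidimensional multiple-choice knapsack, of generalized assignment with several jobs per agent, of unsplittable flow, and of multi-unit combinatorial allocation.

Our first result is that the optimal guarantee of deterministic mechanisms is $1-1/e$, and that lotteries over deterministic strategyproof mechanisms do no better (Theorems~\ref{thm:det} and~\ref{thm:det-ub}). We are not aware of an earlier deterministic constant guarantee for this class, or even for generalized assignment with small jobs.

Our second result is that the optimal guarantee under strategyproofness in expectation is $8/9$ (Theorems~\ref{thm:rand} and~\ref{thm:rand-ub}). The upper bound comes from the example above. It also applies to weighted bipartite matching, where it improves the bound $(2\sqrt2-1)/2\approx0.914$ of~\cite{DG}.

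Third, $8/9$ is the optimal guarantee for \emph{all} independence systems when the agents' item sets are drawn from independent priors and truthful reporting has to be a Bayesian equilibrium (Theorem~\ref{thm:bayes}). This covers the knapsack problem of~\cite{CKK} with items of any size.

All three results come from a problem with one agent. Attach a fictitious price to each of the agent's options. We ask for a rule that never gives the agent less value when options are added, and for which
\[
 \E[\text{value}]\;\ge\;\alpha\cdot\bigl(\E[\text{price}]+\max(\text{value}-\text{price})\bigr).
\]
The right-hand side is $\alpha$ times the agent's share of a dual solution. A random threshold achieves $\alpha=1-1/e$, and a lottery between two carefully chosen options achieves $\alpha=8/9$. We learn suitable prices from the other agents in random order. To remove the randomness, we serve each agent from a separate run of the mechanism, whose random seed is a fixed function of the other agents' reports.

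\begin{table}[t]
\small
\begin{tabular}{@{}llll@{}}
\toprule
Strategyproofness & Assumption & Lower bound & Upper bound\\
\midrule
Deterministic & $\delta=O(\eps^3/\log(mnKT/\eps))$ & $1-1/e-\eps$ [T.~\ref{thm:det}] & $1-1/e$ [T.~\ref{thm:det-ub}]\\
Universal & $\delta=O(\eps^3/\log(mK/\eps))$ & $1-1/e-\eps$ [T.~\ref{thm:det}] & $1-1/e$ [T.~\ref{thm:det-ub}]\\
In expectation & $\delta=O(\eps^3/\log(mK/\eps))$ & $8/9-\eps$ [T.~\ref{thm:rand}] & $8/9$ [T.~\ref{thm:rand-ub}]\\
Bayesian & independent priors only & $8/9$ [T.~\ref{thm:bayes}] & $8/9$ [T.~\ref{thm:rand-ub}]\\
\bottomrule\\
\end{tabular}
\caption{Our bounds. There are $n$ agents and $m$ shared constraints. An agent can use a $\delta$-fraction of each capacity and has at most $T$ possible reports, and $K$ bounds the range of the numbers.}
\label{tab}
\end{table}

\subsection{Further Related Work}

Approximate mechanism design without money goes back to Procaccia and Tennenholtz~\cite{PT}. For generalized assignment, Chen et al.~\cite{CGL11,CGL14} gave a universally strategyproof constant approximation with one job per agent, and a logarithmic approximation is known with several jobs per agent~\cite{CKKM}. The closest work on large capacities is by Fotakis, Krysta, and Ventre~\cite{FKV}, who study combinatorial auctions with verification. With $b$ copies of each of $m$ goods, their deterministic mechanism loses a factor $O(b\,m^{1/b})$, which is logarithmic for $b=\Theta(\log m)$.

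Several of our tools are known from other settings. Giving an agent the most valuable option that passes a price test appears in~\cite{CGL11,FKV}. The distribution of our threshold is the one used by Syrgkanis and Tardos~\cite{ST} for first-price auctions. Learning prices by multiplicative updates in random order follows Agrawal and Devanur~\cite{AD} and Gupta and Molinaro~\cite{GM}. Replacing random bits by functions of the other agents' reports was introduced for digital-goods auctions by Aggarwal et al.~\cite{Agg}, and Ben-Zwi, Newman, and Wolfovitz~\cite{BNW} used the local lemma for this purpose. Our Bayesian mechanism uses the surrogate types of Hartline, Kleinberg, and Malekian~\cite{HKM} and Bei and Huang~\cite{BH}, whose reductions rely on payments.

\section{Preliminaries}

An \emph{environment} has agents $[n]$ and shared constraints $[m]$, each of capacity $1$. Agent $a$ has a finite set $U_a$ of potential items, and these sets are disjoint. Item $i$ has a value $v_i>0$ and a size vector $s_i\in\mathbb{R}^m_{\ge0}$. We write $v(B)$ and $s(B)=(s_j(B))_{j\in[m]}$ for the sums over a set $B$. Each agent has two nonempty families of subsets of $U_a$, both closed under taking subsets: the family $\F_a$ of \emph{bundles}, which describes the private constraint, and the family $\T_a$ of \emph{types}. The environment is public.

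An \emph{instance} is a profile $E=(E_1,\dots,E_n)$ of types, where $E_a\in\T_a$ is the set of items that agent $a$ actually owns. A \emph{solution} consists of bundles $B_a\in\F_a$ with $B_a\subseteq E_a$ whose \emph{load} $\sum_a s_j(B_a)$ is at most $1$ for every $j$. Let $\OPT(E)$ be the largest value of a solution. A mechanism $\M$ maps each instance to a possibly random solution $(\M_a(E))_{a\in[n]}$. It is \emph{$\alpha$-approximate} if $\E[\sum_a v(\M_a(E))]\ge\alpha\,\OPT(E)$ for all $E$. It is \emph{strategyproof in expectation} if
\[
 \E[v(\M_a(E))]\ge\E[v(\M_a(E'_a,E_{-a}))]\qquad\text{for all $E$, $a$, and $E'_a\subseteq E_a$.}
\]
A deterministic mechanism with this property is \emph{strategyproof}, and a lottery over such mechanisms is \emph{universally strategyproof}.

An environment is \emph{$\delta$-small} if $s_j(B)\le\delta$ for all bundles $B$ and all $j$. We fix $K\ge1$ such that every nonempty bundle has a value in $[1,K]$, after scaling, and every nonzero $s_j(B)$ is at least $1/K$. We let $T=\max_a|\T_a|$. For example, if an agent owns at most $\ell$ of $N$ potential items, then $\log T=O(\ell\log N)$.

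We use the following Chernoff bounds. Let $X$ be a sum of independent variables in $[0,b]$ with $\E[X]\le\mu$. For $\theta\in[0,1]$ and $d>0$,
\begin{equation}\label{eq:chernoff}
 \P[X>(1+\theta)\mu]\le e^{-\theta^2\mu/(3b)},\qquad \P[X<\E[X]-d]\le e^{-d^2/(2b\mu)}.
\end{equation}
They also hold for sampling without replacement~\cite{Hoe}. We further use the local lemma~\cite{AS}. Consider finitely many events, each determined by some variables of an independent family. If each event has probability at most $p$ and shares variables with at most $d$ others, and $ep(d+1)\le1$, then with positive probability none occurs.

\subsection{Selection Rules}

A \emph{menu} $Q$ is a finite set of options $o$, each with a value $v_o\ge0$ and a price $p_o\ge0$, that contains a null option with value and price $0$. Prices are used only for accounting and are never paid. The \emph{surplus} of $Q$ is $S(Q)=\max_{o\in Q}(v_o-p_o)\ge0$.

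A \emph{rule} maps each menu to a random option of that menu. It is \emph{monotone} if the expected value of its choice does not decrease when options are added. It is \emph{$\alpha$-efficient} if its choice $o$ always satisfies $p_o\le v_o$ and
\begin{equation}\label{eq:eff}
 \E[v_o-\alpha p_o]\ge\alpha S(Q)\qquad\text{for every menu $Q$.}
\end{equation}

\section{Large Capacities}

Throughout this section, fix $\eps\in(0,1/40]$ and let
\[
 \delta_0=\frac{\eps^3}{9\ln(mK/\eps)},\qquad \eta=\frac{\ln(mK^2/\eps)}{\eps},\qquad \tau=1-4\eps .
\]
Note that $\delta_0\le\eps$ and $\eta\delta_0\le\eps$. Our building block, \textsc{ShadowPrice}, turns a rule into a mechanism and is given as Algorithm~\ref{alg:price}. It visits the agents in random order. The price of each constraint is exponential in a backlog $y_j$, which grows with the selected sizes and drains at a constant rate.

\begin{algorithm}[ht]
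\caption{\textsc{ShadowPrice} with rule $R$}\label{alg:price}
\begin{algorithmic}
\Require instance $E$
\State add agents without items until $n\ge1/\delta_0$
\State draw a uniformly random order $\sigma(1),\dots,\sigma(n)$ of the agents and set $y\gets0\in\mathbb{R}^m$
\For{$t=1,\dots,\lfloor(1-\eps)n\rfloor+1$}
 \State $\lambda^t_j\gets(\eps/m)\,e^{\eta y_j}$ for all $j\in[m]$
 \State $Q\gets$ the bundles $B\subseteq E_{\sigma(t)}$ of agent $\sigma(t)$, with values $v(B)$ and prices $\lambda^t\cdot s(B)$
 \State give agent $\sigma(t)$ the bundle $B^t=R(Q)$, using fresh randomness
 \State $y_j\gets\max\{0,\;y_j+s_j(B^t)-\tau/n\}$ for all $j\in[m]$
\EndFor
\State give all other agents the empty bundle
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:price}
Let the environment be $\delta_0$-small and let $R$ be $\alpha$-efficient for some $\alpha\in(0,1]$. Then \textsc{ShadowPrice} always has load at most $1-2\eps$ on every constraint and is $(\alpha-12\eps)$-approximate. If $R$ is monotone, the mechanism is strategyproof in expectation. If $R$ is a lottery over deterministic monotone rules, the mechanism is universally strategyproof.
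\end{lemma}

\begin{proof}
We start with strategyproofness. Fix the order and the random choices made for the agents other than $a$. Then the prices that $a$ faces do not depend on the report of $a$, and hiding items only removes options from the menu. Both claims follow.

We next bound the load. If $y_j>\eps$, the price of constraint $j$ exceeds $K^2$. A bundle with $s_j(B)>0$ then has a price above $K\ge v(B)$ and is not chosen. Hence $y_j\le\eps+\delta_0$ at all times, and so
\begin{equation}\label{eq:cap}
 \lambda_j^t\le K^2e^{\eta\delta_0}\le2K^2 .
\end{equation}
In each step, $y_j$ grows by at least $s_j(B^t)-\tau/n$. The final load is therefore at most $\tau+\eps+\delta_0\le1-2\eps$.

For the approximation guarantee, let $(O_a)_a$ be an optimal solution and let $\OPT$ be its value. We may assume $\OPT>0$, and hence $\OPT\ge1$. With sums taken over the steps of the loop, define
\[
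 W=\sum_t v(B^t),\quad P=\sum_t\lambda^t\cdot s(B^t),\quad P^*=\sum_t\lambda^t\cdot s(O_{\sigma(t)}),\quad \Lambda=\frac1n\sum_t\sum_j\lambda^t_j .
\]
The menu in step $t$ contains $O_{\sigma(t)}$, and each agent is visited with probability at least $1-\eps$. Summing~\eqref{eq:eff} over the steps gives
\begin{equation}\label{eq:sum}
 \E[W]\ge\alpha\bigl((1-\eps)\OPT+\E[P]-\E[P^*]\bigr).
\end{equation}
It remains to compare $P^*$ with $P$, which we do through $\Lambda$.

Fix $j$ and $t$, and put $x=\eta(s_j(B^t)-\tau/n)$. Then $|x|\le\eta\delta_0\le\eps$, so $e^x\le1+x+\eps|x|$. The updated price is $\lambda_j^{t+1}=\max\{\eps/m,\lambda_j^te^x\}$. Since $\lambda^t_je^x\ge(\eps/m)(1-\eta/n)$, it is at most $\lambda^t_je^x+\eps\eta/(mn)$. Thus
\[
 \frac{\lambda_j^{t+1}-\lambda_j^t}{\eta}\le\lambda_j^t\Bigl((1+\eps)s_j(B^t)-(1-\eps)\frac{\tau}{n}\Bigr)+\frac{\eps}{mn}.
\]
No price ends below its initial value. Summing over $t$ and $j$ therefore yields
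\begin{equation}\label{eq:pot}
 (1-\eps)\tau\Lambda\le(1+\eps)P+\eps .
\end{equation}

Before step $t$, there are $r=n-t+1\ge\eps n$ unvisited agents. Let $Z\le1$ be the sum of $s_j(O_a)$ over these agents. Given the history, $\lambda^t_j$ and $Z$ are determined, and $s_j(O_{\sigma(t)})$ has expectation $Z/r$. The unvisited agents form a uniformly random set of size $r$, so $\E[Z]\le r/n$. By~\eqref{eq:chernoff},
\[
 \P\bigl[Z>(1+\eps)r/n\bigr]\le e^{-\eps^3/(3\delta_0)}=\Bigl(\frac{\eps}{mK}\Bigr)^3 .
\]
On this event, we use~\eqref{eq:cap} and $Z/r\le1/(\eps n)$. Summing over $t$ and $j$, we obtain
\[
 \E[P^*]\le(1+\eps)\E[\Lambda]+\frac{2mK^2}{\eps}\Bigl(\frac{\eps}{mK}\Bigr)^3\le(1+\eps)\E[\Lambda]+\eps .
\]
For $\eps\le1/40$, we have $(1+\eps)^2\le(1+8\eps)(1-\eps)\tau$. Hence~\eqref{eq:pot} gives $\E[P^*]\le(1+8\eps)\E[P]+3\eps$. Finally, $P\le W\le\OPT$, because no chosen bundle has a price above its value. Substituting into~\eqref{eq:sum} and using $\OPT\ge1$ gives $\E[W]\ge\alpha(1-12\eps)\OPT\ge(\alpha-12\eps)\OPT$.
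\end{proof}

With either of the two rules below, \textsc{ShadowPrice} needs only polynomially many arithmetic operations when the bundles of the reported types are listed explicitly. This is the case, for example, for unit-demand agents.

\subsection{Deterministic Mechanisms}

\begin{theorem}\label{thm:det}
Every $\delta_0$-small environment has a universally strategyproof and $(1-1/e-12\eps)$-approximate mechanism. Every $\delta$-small environment with
\begin{equation}\label{eq:small}
 \delta\le\frac{\eps^3}{9\ln(mnKT/\eps)}
\end{equation}
has a deterministic strategyproof and $(1-1/e-13\eps)$-approximate mechanism.
\end{theorem}

We use the following rule, which we call \textsc{Threshold}. Let $\alpha=1-1/e$ and draw $\rho\in[0,1]$ with density $\alpha/(1-\alpha\rho)$. This is a density because $-\ln(1-\alpha)=1$. Return a most valuable option $o$ with $p_o\le\rho v_o$, breaking ties in a fixed way.

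\begin{lemma}\label{lem:thr}
\textsc{Threshold} is a lottery over deterministic monotone rules and is $(1-1/e)$-efficient.
\end{lemma}

\begin{proof}
For fixed $\rho$, the rule maximizes the value over a set that can only grow with the menu, so it is monotone. Its choice $o$ satisfies $p_o\le v_o$ and $v_o-\alpha p_o\ge(1-\alpha\rho)v_o\ge0$. This proves~\eqref{eq:eff} if $S(Q)=0$. Otherwise, let $f$ attain the surplus. Whenever $\rho\ge p_f/v_f$, we have $v_o\ge v_f$. Hence
\[
 \E[v_o-\alpha p_o]\ge\int_{p_f/v_f}^1(1-\alpha\rho)\,v_f\,\frac{\alpha}{1-\alpha\rho}\,d\rho=\alpha(v_f-p_f).\qedhere
\]
\end{proof}

To remove the randomness, we cannot simply choose a good seed for each instance, since an agent could then change the seed by hiding items. We instead let each agent's seed depend on the other reports only. Different agents are then served from different runs, and the large capacities allow us to combine these runs.

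\begin{lemma}\label{lem:derand}
Consider a $\delta$-small environment that satisfies~\eqref{eq:small}. If it has a universally strategyproof and $\beta$-approximate mechanism whose loads never exceed $1-2\eps$, then it has a deterministic strategyproof and $(\beta-\eps)$-approximate mechanism.
\end{lemma}

\begin{proof}
Write the given mechanism as $\M^\omega$, where $\omega$ is a random seed and each $\M^\omega$ is deterministic and strategyproof. Let $k=\lfloor\eps/\delta\rfloor\ge\eps/(2\delta)$. For an instance $E$, let $w_a$ be the largest value of a bundle of agent $a$ contained in $E_a$. Call the $\min\{k,n\}$ agents with the largest $w_a$ the \emph{leaders}, with ties broken by index.

A \emph{table} assigns a seed $\omega(a,E_{-a})$ to every agent $a$ and every profile $E_{-a}$ of the other agents. Given a table, each leader $a$ receives a bundle of value $w_a$, and every other agent $a$ receives
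\[
 \M_a^{\omega(a,E_{-a})}(E).
\]
For every table, no agent gains by hiding items. A leader already receives the best available bundle. Any other agent cannot become a leader by hiding and cannot change their own seed, so the strategyproofness of $\M^\omega$ applies.

It remains to find a table for which the output is feasible and valuable on all instances. Draw all entries independently from the distribution of $\omega$, and fix an instance $E$ with $\OPT=\OPT(E)>0$. The bundles of the non-leaders are independent, and each is distributed as in the given mechanism.

On each constraint, the leaders have load at most $k\delta\le\eps$, and the other agents have expected load at most $1-2\eps$. By~\eqref{eq:chernoff}, the total load exceeds $1$ with probability at most $e^{-\eps^2/(3\delta)}$.

Let $V$ be the total value of the leaders and $X$ that of the other agents. Then $V+\E[X]\ge\beta\,\OPT$ and $\E[X]\le\OPT$. The leaders' bundles form a solution, so $V\le\OPT$, and hence $w_a\le\OPT/k$ for every non-leader $a$. By~\eqref{eq:chernoff},
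\[
 \P[V+X<(\beta-\eps)\OPT]\le e^{-\eps^2k/2}\le e^{-\eps^3/(4\delta)}.
\]
Thus the event that the output on $E$ is infeasible or has value below $(\beta-\eps)\OPT$ has probability at most $p=(m+1)e^{-\eps^3/(4\delta)}$. If $\OPT(E)=0$, this event is empty.

The event for $E$ is determined by the entries $\omega(a,E_{-a})$ for $a\in[n]$. It shares an entry only with the events of instances that differ from $E$ in a single type, and there are at most $n(T-1)$ of them. By~\eqref{eq:small}, we have $e\,p\,nT\le1$. The local lemma therefore provides a table for which none of the events occurs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
The first claim follows from Lemmas~\ref{lem:price} and~\ref{lem:thr}. Condition~\eqref{eq:small} implies $\delta\le\delta_0$, so Lemma~\ref{lem:derand} applies to the resulting mechanism and gives the second claim.
\end{proof}

The guarantee cannot be improved, however large the capacities are. We call an agent \emph{unit-demand} if their bundles are the sets of at most one item.

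\begin{theorem}\label{thm:det-ub}
For every $\alpha>1-1/e$, there is an environment with $m=1$ and unit-demand agents that satisfies~\eqref{eq:small} and has no universally strategyproof $\alpha$-approximate mechanism.
\end{theorem}

In the construction, smaller items are slightly less valuable. An agent who is served a large item must therefore keep an item at least as large after revealing smaller ones.

\begin{proof}
Fix $h\in\mathbb{N}$ and let
\[
 z_i=\max\Bigl\{0,1-\frac{h}{e\,i}\Bigr\}\ \text{ for } i\in[h],\qquad \bar z=\frac1h\sum_{i=1}^h z_i,\qquad C=n\bar z+n^{2/3}.
\]
Each agent has potential items $1,\dots,h$, where item $i$ has value $1+i/h^2$ and size $z_i/C$. Every subset of these items is a type. For fixed $h$, we have $\delta=O(1/n)$, $K=O(n)$, and $T=2^h$, so~\eqref{eq:small} holds for large $n$.

Independently for each agent, draw $\ell\in[h]$ uniformly and give the agent the type $\{\ell,\dots,h\}$. By Chebyshev's inequality, with probability at least $1-n^{-1/3}$ all agents can receive their smallest item. Hence $\E[\OPT]\ge n-o(n)$.

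Consider a deterministic strategyproof mechanism, an agent, and fixed types of the other agents. Suppose that the agent is served for some $\ell$, and let $\kappa$ be the largest such $\ell$. For $\ell=\kappa$, the agent receives an item $i\ge\kappa$. Values increase strictly with the index, so strategyproofness forces an item $i\ge\kappa$ for every $\ell\le\kappa$. Such an item has $z_i\ge z_\kappa$. Averaged over $\ell$, the received value minus the received $z_i$ is therefore at most
\[
 \frac{\kappa}{h}\Bigl(1+\frac1h-z_\kappa\Bigr)\le\frac1h+\frac1e .
\]
This bound also holds if the agent is never served. The numbers $z_i$ of the selected items sum to at most $C$, so the expected value of the mechanism is at most $n(1/h+1/e)+C$. The same is true for any lottery over such mechanisms.

As $n\to\infty$, the ratio between this bound and $\E[\OPT]$ is at most $1/h+1/e+\bar z+o(1)$. As $h\to\infty$, we have $\bar z\to\int_{1/e}^1\bigl(1-\frac{1}{ex}\bigr)dx=1-2/e$. The ratio is thus below $\alpha$ for large $h$ and $n$.
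\end{proof}

\subsection{Randomized Mechanisms}

If only the expected value has to be monotone, a much better guarantee is possible.

\begin{theorem}\label{thm:rand}
Every $\delta_0$-small environment has a mechanism that is strategyproof in expectation and $(8/9-12\eps)$-approximate.
\end{theorem}

Our rule first fixes the expected value that the agent receives and then delivers it cheaply. For an option $o$, define
\[
 \psi(o)=\frac{8v_o(v_o-p_o)}{9v_o-8p_o}\ \text{ if } p_o<v_o,\qquad \psi(o)=0\ \text{ otherwise.}
\]
Then $\psi(o)\le\frac89v_o$, and for $p_o<v_o$ we have
\begin{equation}\label{eq:psi}
 \psi(o)\Bigl(1-\frac89\cdot\frac{p_o}{v_o}\Bigr)=\frac89(v_o-p_o).
\end{equation}
Thus $\psi(o)$ is the least expected value with which~\eqref{eq:eff} can hold for $\alpha=8/9$ when $o$ is the only non-null option. The rule \textsc{Interpolate}, given as Algorithm~\ref{alg:int}, promises the largest of these values. It uses the option that generates the promise only as far as needed.

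\begin{algorithm}[ht]
\caption{\textsc{Interpolate}}\label{alg:int}
\begin{algorithmic}
\Require menu $Q$
\State $g\gets$ an option maximizing $\psi$; \quad $u\gets\psi(g)$; \quad $f\gets$ an option maximizing $v_f-p_f$
\If{$u=0$}
 \State \textbf{return} the null option
\ElsIf{$u\le v_f$}
 \State \textbf{return} $f$ with probability $u/v_f$, and the null option otherwise
\Else
 \State \textbf{return} $g$ with probability $q=(u-v_f)/(v_g-v_f)$, and $f$ otherwise
\EndIf
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:int}
\textsc{Interpolate} is monotone and $\frac89$-efficient.
\end{lemma}

\begin{proof}
In the last case, $v_f<u<v_g$, so $q$ is a probability. In every case, the expected value is exactly $u=\max_{o\in Q}\psi(o)$, so the rule is monotone. If $u=0$, then $S(Q)=0$ and there is nothing more to show. Otherwise $p_g<v_g$ and $p_f<v_f$, so no returned option has a price above its value.

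If $u\le v_f$, then $u\ge\psi(f)$ and~\eqref{eq:psi} give
\[
 \E\Bigl[v_o-\frac89p_o\Bigr]=u\Bigl(1-\frac89\cdot\frac{p_f}{v_f}\Bigr)\ge\frac89(v_f-p_f)=\frac89S(Q).
\]

If $u>v_f$, the expected price is at most $qp_g+p_f$. It therefore suffices to prove
\begin{equation}\label{eq:goal}
 u-\frac89v_f\ge\frac89\,q\,p_g .
\end{equation}
Put $x=u/v_g$ and $y=v_f/v_g$, so that $0<y<x\le8/9$ and $q=(x-y)/(1-y)$. Solving $u=\psi(g)$ for the price gives $p_g/v_g=(8-9x)/(8(1-x))$. After clearing denominators, \eqref{eq:goal} becomes $(9x-8y)(1-x)(1-y)\ge(8-9x)(x-y)$, that is,
\[
 8(1-x)\,y^2-x(10-9x)\,y+x\ge0 .
\]
The left-hand side is a quadratic in $y$ with a positive leading coefficient. Its discriminant is
\[
 x^2(10-9x)^2-32x(1-x)=x(3x-2)^2(9x-8)\le0,
\]
which proves~\eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
Apply Lemma~\ref{lem:price} with the rule of Lemma~\ref{lem:int}.
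\end{proof}

Inequality~\eqref{eq:goal} is tight at $x=2/3$ and $y=1/2$. This point corresponds to the example from the introduction, which gives the matching upper bound. We prove it for a weaker incentive requirement, which we will need in the next section.

Let the types be drawn independently from priors $\pi_a$ on $\T_a$. The \emph{interim value} of a report $t\in\T_a$ is $\E[v(\M_a(t,E_{-a}))]$, where the expectation is over the other agents' types and the mechanism's randomness. A mechanism is \emph{Bayesian strategyproof} if the interim value of $t$ is at least that of $t'$ whenever $t'\subseteq t$. Strategyproofness in expectation implies this for all priors.

\begin{theorem}\label{thm:rand-ub}
For every $\alpha>8/9$, there is an environment with $m=1$ and unit-demand agents that satisfies~\eqref{eq:small}, together with independent priors, such that every Bayesian strategyproof mechanism has expected value less than $\alpha\,\E[\OPT]$. In particular, no mechanism that is strategyproof in expectation is $\alpha$-approximate in this environment.
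\end{theorem}

\begin{proof}
Let $C=\lceil n/2+n^{2/3}\rceil$. Each agent has a potential item $i$ of value $2$ and size $1/C$, and a potential item $i'$ of value $1$ and size $0$. Condition~\eqref{eq:small} holds for large $n$. Each agent has type $\{i\}$ or $\{i,i'\}$, with probability $1/2$ each. With probability at least $1-n^{-1/3}$, at most $C$ agents have the first type. We can then give $i$ to these agents and $i'$ to all others, so $\E[\OPT]\ge\frac32n-o(n)$.

Fix a Bayesian strategyproof mechanism and an agent. Let $u_1$ and $u_2$ be the interim values of the two types, and let $q_1$ and $q_2$ be their probabilities of receiving $i$. Then $u_1=2q_1$, $u_2\le1+q_2$, and $u_1\le u_2$. The expected value of the agent is thus
\[
 \frac{u_1+u_2}{2}\le\frac{u_1+2u_2}{3}\le\frac23+\frac43\cdot\frac{q_1+q_2}{2}.
\]
At most $C$ agents receive $i$, so the terms $(q_1+q_2)/2$ sum to at most $C$ over all agents. The expected value of the mechanism is therefore at most $\frac23n+\frac43C=\frac43n+o(n)$. The claim follows from $\frac43\big/\frac32=\frac89$.
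\end{proof}

The same proof applies to weighted bipartite matching. Replace item $i$ by edges of weight $2$ to $C$ shared machines, and item $i'$ by an edge of weight $1$ to a private machine. Hence $8/9$ is also an upper bound for the matching problem of~\cite{DG} and for the $2$-exchange systems of~\cite{CKKM}.

\section{Arbitrary Constraints with Independent Priors}

We now drop all assumptions on the constraints. The feasible sets form an arbitrary family of subsets of $\bigcup_aU_a$ that is closed under taking subsets. An \emph{algorithm} maps each instance to a possibly random feasible set of its items, and it need not have any incentive property.

\begin{theorem}\label{thm:bayes}
For all independent priors and every algorithm $\mathrm{A}$, there is a Bayesian strategyproof mechanism whose expected value is at least $8/9$ times that of $\mathrm{A}$. Given the interim values of $\mathrm{A}$, it is found by solving one linear program of size polynomial in $|\T_a|$ for each agent $a$, and it calls $\mathrm{A}$ once.
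\end{theorem}

The mechanism replaces each report by a surrogate type that is again distributed according to the prior. The surrogate types then play the role of resources, and their prior probabilities play the role of capacities.

\begin{proof}
Fix an agent $a$, write $\pi=\pi_a$, and let $V(r)$ be the interim value of the report $r\in\T_a$ under $\mathrm{A}$. Consider variables $y(t,r)\ge0$ for $t,r\in\T_a$ with $r\subseteq t$, and put $u(t)=\sum_ry(t,r)V(r)$. Let $Y$ be the polytope defined by $\sum_ry(t,r)\le1$ for all $t$ and by $u(t')\le u(t)$ for all $t'\subseteq t$. We solve
\begin{equation}\label{eq:lp}
 \max\Bigl\{\sum_t\pi(t)u(t)\;\Bigm|\;y\in Y,\ \ \sum_t\pi(t)y(t,r)\le\pi(r)\text{ for all }r\in\T_a\Bigr\}.
\end{equation}

We claim that the optimum is at least $\frac89\sum_t\pi(t)V(t)$. By linear programming duality, it equals
\[
 \min_{\mu\ge0}\;\max_{y\in Y}\;\sum_t\pi(t)\Bigl(\mu(t)+\sum_ry(t,r)\bigl(V(r)-\mu(r)\bigr)\Bigr).
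\]
Fix $\mu\ge0$. Offer type $t$ the menu that consists of the null option and all $r\subseteq t$, where $r$ has value $V(r)$ and price $\frac98\mu(r)$. Let $y(t,r)$ be the probability that \textsc{Interpolate} chooses $r$. The menus grow with $t$, so $y\in Y$ by Lemma~\ref{lem:int}. The menu of $t$ contains $t$ itself, so the same lemma gives
\[
 \sum_ry(t,r)\bigl(V(r)-\mu(r)\bigr)\ge\frac89\Bigl(V(t)-\frac98\mu(t)\Bigr)=\frac89V(t)-\mu(t).
\]
This proves the claim.

Now let $y$ be optimal for~\eqref{eq:lp}, and let $d(r)=\pi(r)-\sum_t\pi(t)y(t,r)\ge0$. On report $t$, give agent $a$ the surrogate $r$ with probability $y(t,r)$. With the remaining probability, mark the agent as \emph{idle} and draw the surrogate proportionally to $d$, or arbitrarily if $d=0$. When $t$ is drawn from $\pi$, the agent is idle with probability $\sum_rd(r)$, so the surrogate has distribution $\pi$.

The mechanism does this independently for all agents, runs $\mathrm{A}$ on the surrogates, and removes the items of idle agents from the output. The remaining set is feasible, and it contains only reported items because $r\subseteq t$. When the other agents report truthfully, their surrogates are independent and follow their priors. The interim value of the report $t$ is therefore exactly $u(t)$, which is monotone in $t$. Summing the claim over the agents gives the guarantee.
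\end{proof}

Taking $\mathrm{A}$ to be optimal gives $\frac89\E[\OPT]$, which is best possible by Theorem~\ref{thm:rand-ub}. In particular, this guarantee holds for the knapsack problem of~\cite{CKK}, with any number of agents and items of any size.

\section{Discussion}

For packing programs with large capacities, the worst-case loss caused by hiding is the loss in a problem with one agent and fixed prices. One knapsack with unit-demand agents is already the hardest case. Randomization helps only when incentives may be measured in expectation, and it then raises the optimal guarantee from $1-1/e$ to $8/9$.

Our dominant-strategy results need the capacities to be large compared with the bundles of each agent. They do not close the worst-case gaps in~\cite{CKK}, where one item may fill the knapsack. Theorem~\ref{thm:bayes} removes this assumption, but only for the Bayesian notion. We leave open whether $8/9$ can be attained with strategyproofness in expectation for every independence system. By Theorem~\ref{thm:rand-ub}, no larger constant can.

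Finally, the table behind our deterministic mechanism is obtained from the local lemma and has exponential size. It would be interesting to find an efficient deterministic mechanism with the guarantee $1-1/e$, and to decide whether the dependence on the number of types in~\eqref{eq:small} is necessary.

\end{document}
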